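\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\tN}{\widetilde{\mathcal N}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\emph{Step #1:}}

\title[One-phase solutions asymptotic to a minimizing cone]{Entire solutions of the one-phase problem asymptotic to an arbitrary regular minimizing cone}
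\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Engelstein, Restrepo and Zhao classified the entire solutions of the one-phase Bernoulli problem that are asymptotic to a strongly integrable minimizing cone. We treat all minimizing cones with an isolated singularity. We find the necessary and sufficient condition for their rigidity theorem to hold, and we show that every slowly growing Jacobi field is realized by a smooth entire solution. For strictly stable, strictly minimizing cones we classify the entire minimizers by their behavior at infinity, up to countably many gaps in each one-parameter family. An example shows that gaps do occur, and that a solution asymptotic to such a cone need not be a minimizer.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns entire solutions of the one-phase Bernoulli problem
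\begin{equation}\label{e:B}
\Delta u=0\ \text{ in }\{u>0\},\qquad |\nabla u|=1\ \text{ on }\partial\{u>0\},
\end{equation}
the Euler--Lagrange equation of the Alt--Caffarelli functional $J(u)=\int|\nabla u|^2+\mathbf 1_{\{u>0\}}$ \cite{AC}. By the monotonicity formula of Weiss \cite{W}, the rescalings $u_r=u(r\,\cdot)/r$ subconverge to one-homogeneous functions as $r\to\infty$. We ask which solutions share a given limit.

A \emph{minimizer} is a nonzero function on $\R^d$ that minimizes $J$ in every ball. A \emph{solution} is a non-degenerate weak solution (Definition \ref{d:sol}), and need not be minimizing or stable. Throughout, $U$ is a \emph{regular minimizing cone}: a non-flat one-homogeneous minimizer whose free boundary is smooth away from the origin. We write $\cS(U)$ for the set of entire solutions such that $u_{R_j}\to U$ locally uniformly along some sequence $R_j\to\infty$.

De Silva, Jerison and Shahgholian \cite{DSJS} embedded $U$ in a continuous increasing family of minimizers $\{U^s\}_{s\in\R}$, the \emph{leaves}, whose graphs foliate $\R^d\times[0,\infty)$. Here $U^0=U$, and the other leaves are the dilations $U^{\pm s}=sU^{\pm1}(\cdot/s)$, $s>0$, of two classical solutions. They also proved that a minimizer lying on one side of $U$ is a leaf. Engelstein, Restrepo and Zhao \cite[Theorem 1.3]{ERZ}, following Simon and Solomon \cite{SS}, proved that every element of $\cS(U)$ is a translate of a leaf if $U$ is \emph{strongly integrable}.

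To recall this hypothesis, let $\Omega=\{U>0\}$ and $\Sigma=\Omega\cap\Sph$. Let $\nu$ be the inner unit normal and $H=\operatorname{div}_{\partial\Omega}\nu$. Let $\lambda_1<\lambda_2\le\cdots$ and $\phi_1,\phi_2,\dots$ be the eigenvalues and orthonormal eigenfunctions of
\[
-\Delta\phi=\lambda\phi\ \text{ in }\Sigma,\qquad \partial_\nu\phi+H\phi=0\ \text{ on }\partial\Sigma .
\]
Stability of $U$ means $\lambda_1\ge-(d-2)^2/4$, and $U$ is \emph{strictly stable} if the inequality is strict. The functions $r^{\gamma_j}\phi_j$, with $\gamma_j=-\frac{d-2}2+\big(\frac{(d-2)^2}4+\lambda_j\big)^{1/2}$, are Jacobi fields. Put
\[
N=\#\{j:\lambda_j<d-1\}=\#\{j:\gamma_j<1\},
\]
and let $K$ be the eigenspace of $d-1$. Since $\lambda_1<0$ and translations give $d$ eigenfunctions with eigenvalue $0$, we have $N\ge d+1$. Strong integrability consists of three conditions: $U$ is strictly stable, $N=d+1$, and $K$ is generated by rotations.

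Our first theorem identifies the exact hypothesis. It involves the \emph{reduced energy} $\cG$, the Lyapunov--Schmidt reduction of the Weiss energy of homogeneous functions (Section \ref{ss:red}). This is an analytic function near $0\in K$. It vanishes identically when $K$ is generated by rotations.

\begin{theorem}\label{t:rigid}
For a regular minimizing cone $U$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item Every $u\in\cS(U)$ is a translate of a leaf.
\item Every classical $u\in\cS(U)$ is a translate of a leaf.
\item $N=d+1$ and $\cG$ has a local minimum at $0$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.3]{ERZ}. Strict stability is dropped, integrability is replaced by a one-sided condition, and what remains is necessary. The question of necessity, and of whether slowly growing Jacobi fields generate entire solutions, was raised in \cite[Section 1]{ERZ}; see also \cite{J2}.

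Our second theorem describes what happens when rigidity fails. An \emph{end} is a solution $u$ outside a ball such that $u_r\to U$ locally uniformly in $\R^d\setminus\{0\}$ as $r\to\infty$. It has a \emph{power rate} if $|u-U|=O(|x|^\gamma)$ for some $\gamma<1$. Two ends are \emph{equivalent}, $u\sim u'$, if $|u-u'|=O(|x|^\gamma)$ for some $\gamma<\gamma_2$.

\begin{theorem}\label{t:ends}
Let $U$ be a regular minimizing cone.
\begin{enumerate}[label=(\alph*)]
\item Every $u\in\cS(U)$ is an end, that is, $U$ is its unique blow-down.
\item Every end is equivalent to a classical entire solution. The equivalence classes of ends with a power rate are parametrized by $\R^{N-1}$. Each homogeneous Jacobi field of degree in $(\gamma_1,1)$ is the leading term at infinity of $u-U$ for some classical $u\in\cS(U)$.
\item All elements of $\cS(U)$ have a power rate if and only if $\cG$ has a local minimum at $0$. In that case they satisfy $|u-U|=O(|x|^{\gamma_N})$, and this exponent is optimal.
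\end{enumerate}
\end{theorem}

Part (a) was known for cones that are integrable through rotations \cite[Theorem 1.1]{ERZ}, and for minimizing $u$ \cite{EdSV}. The corresponding statement for blow-ups is due to Engelstein, Spolaor and Velichkov \cite{ESV} for minimizers, and to Carducci and Velichkov \cite{CV} in general. Jeong has constructed local non-conical solutions with an isolated singularity \cite{J1}, and has proved a local version of the rigidity theorem for strongly integrable cones \cite{J2}.

We turn to minimizers. For strictly stable $U$, call two ends \emph{strongly equivalent}, $u\approx u'$, if $|u-u'|=O(|x|^{-(d-2)/2})$. We call such a $U$ \emph{strictly minimizing} if no other leaf is strongly equivalent to $U$.

\begin{theorem}\label{t:min}
Let $U$ be strictly stable and strictly minimizing, and let $E$ be an end. The strong equivalence classes of ends equivalent to $E$ can be labelled by $\R$, so that larger labels lie above smaller ones near infinity. The set $\cM(E)$ of minimizers equivalent to $E$ is totally ordered, with infimum $0$ and supremum $+\infty$. Every label is attained in $\cM(E)$, and all but countably many labels are attained exactly once.
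\end{theorem}

Thus every minimizer in $\cS(U)$ belongs to a lamination, and the foliation by leaves is the case $E=U$. If $\cG$ has a local minimum at $0$, the minimizers are labelled by $\R^{N-1}\times\R$. Strict minimality cannot be omitted (Remark \ref{r:sharp}).

One would like to conclude that each label determines a single entire solution, which is then a minimizer. This is true under the hypotheses of Theorem \ref{t:rigid}, but false in general.

\begin{theorem}\label{t:gap}
For every large $d$ there is a strictly stable, strictly minimizing, $O(2)\times O(d-2)$-invariant regular cone $U$ in $\R^d$ such that
\begin{enumerate}[label=(\alph*)]
\item $\cS(U)$ contains two distinct minimizers that are strongly equivalent;
\item $\cS(U)$ contains a classical solution that is not a minimizer.
\end{enumerate}
\end{theorem}

This cone is one of the Type II cones of Firester, Tsiamis and Zhao \cite{FTZ}, who announce a study of their minimality. We prove directly what we need about it. We do not describe all non-minimizing solutions when rigidity fails, and we do not know a cone for which $\cG$ has no local minimum at $0$.

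\subsection{Ideas of the proofs and the analogy with minimal hypersurfaces}
We write nearby solutions in coordinates in which \eqref{e:B} is an analytic equation on a fixed cylinder, and analyze ends by a center manifold reduction in the manner of Mielke \cite{Mi}. The use of the \L ojasiewicz inequality goes back to Simon \cite{Si}, and the link between the reduced energy and slow convergence to Adams and Simon \cite{AS}. Sufficiency in Theorem \ref{t:rigid} follows by sliding the leaves, as in \cite{SS,ERZ}. For necessity we graft a given end onto a smooth leaf, which requires neither strict stability nor strict minimality.

Complete minimal hypersurfaces asymptotic to minimizing cones were constructed by White \cite{Wh} and Chan \cite{Ch}, and the existence part of Theorem \ref{t:min} is the analogue of Chan's theorem. Laminations with gaps are familiar from the work of Bangert \cite{Ba}, and the countability argument is the one used for generic uniqueness in \cite{FY}. In Theorem \ref{t:gap}, the members of a lamination are forced to change topology at a place where symmetry forbids singularities, so they must jump. The example was suggested by the dichotomy between focusing and extinction for annular flames \cite{GHV}.

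\subsection{Plan of the paper}
Section \ref{s:lin} contains the linear theory, and Section \ref{s:near} the analysis of solutions near $U$. Theorems \ref{t:ends}, \ref{t:rigid}, \ref{t:min} and \ref{t:gap} are proved in Sections \ref{s:ends}, \ref{s:rigid}, \ref{s:min} and \ref{s:gap}. The Appendix gives the ODE estimates for the example.

\section{Decay rates for the linearized operator}\label{s:lin}

Put $t=\log|x|$ and $\theta=x/|x|$. The function $e^tw(t,\theta)$ is a Jacobi field if and only if $\cL w=0$, where $\cL=(L,B)$ and
\[
Lw=w_{tt}+d\,w_t+\Delta_\Sigma w+(d-1)w\ \text{ in }\R\times\Sigma,\qquad Bw=\partial_\nu w+Hw\ \text{ on }\R\times\partial\Sigma .
\]
The \emph{exponents} are $\mu_j=\gamma_j-1$ and $\mu_j^-=-d-\mu_j$. The \emph{elementary solutions} are $e^{\mu_jt}\phi_j$ and $e^{\mu_j^-t}\phi_j$, together with $te^{\mu_1t}\phi_1$ if $\mu_1^-=\mu_1$. The link $\Sigma$ is connected \cite[Section 5]{ERZ}, so we may take $\phi_1>0$ on $\overline\Sigma$. A \emph{weight} is a real number that is not an exponent. A \emph{spectral interval} is a maximal interval of weights.

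Fix $\alpha\in(0,1)$. Let $|w|_t$ be the $C^{2,\alpha}$ norm of $w$ on $[t-1,t+1]\times\overline\Sigma$. For pairs of interior and boundary data, $|\cdot|_t$ is the $C^{0,\alpha}\times C^{1,\alpha}$ norm. Let $X_\beta$ and $Y_\beta$ be the spaces of functions and of pairs on the full cylinder with norm $\sup_te^{-\beta t}|\cdot|_t$. For $\beta<\beta'$ define $X_{\beta,\beta'}$ and $Y_{\beta,\beta'}$ in the same way, with $e^{\beta t}+e^{\beta't}$ in place of $e^{\beta t}$. Let $\cJ_{\beta,\beta'}$ be the span of the elementary solutions with exponent in $(\beta,\beta')$.

We use the classical theory of elliptic problems on cylinders \cite{MP,NP}. For each weight $\beta$, the map $\cL:X_\beta\to Y_\beta$ is an isomorphism. For weights $\beta<\beta'$, the two inverses differ on $Y_\beta\cap Y_{\beta'}$ by an element of $\cJ_{\beta,\beta'}$. Hence, if $P$ is a bounded projection of $X_{\beta,\beta'}$ onto $\cJ_{\beta,\beta'}$, then
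\begin{equation}\label{e:iso}
(\cL,P):X_{\beta,\beta'}\to Y_{\beta,\beta'}\times\cJ_{\beta,\beta'}\quad\text{is an isomorphism.}
\end{equation}

\begin{lemma}\label{l:lin}
Let $\cL w=\cR w$ for large $t$, where $\cR$ is a pair of linear differential operators of orders two and one whose coefficients have norms $|\cdot|_t\to0$. The following hold as $t\to\infty$.
\begin{enumerate}[label=(\alph*)]
\item If $w=O(e^{\beta t})$ for a weight $\beta$, the same is true for every weight in the spectral interval of $\beta$.
\item If $w\ge0$ and $w\not\equiv0$, then $c_\eps e^{(\mu_1^--\eps)t}\le w\le C_\eps e^{(\mu_1+\eps)t}$ for every $\eps>0$.
\item Suppose the coefficients decay exponentially and $w=O(e^{\beta t})$ for some $\beta$. Then either this holds for all $\beta$, or $w=\psi+O(e^{(\mu-\eps)t})$, where $\eps>0$ and $\psi\neq0$ is a combination of elementary solutions with one exponent $\mu$.
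\end{enumerate}
\end{lemma}

By Schauder estimates, these upper bounds may be read either pointwise or in the norms $|\cdot|_t$.

\begin{proof}
Cut off $w$ and $\cR$ so that they vanish for $t\le T$, with $T$ large. Then $(\cL-\cR)w$ has compact support. If $\beta'$ is in the spectral interval of $\beta$, then $\cL-\cR$ is invertible on both $X_\beta$ and $X_\beta\cap X_{\beta'}$, by a Neumann series. This proves (a).

In (c), let the coefficients be $O(e^{-\eps t})$. Then $\cL w\in Y_\beta\cap Y_{\beta'}$ for each weight $\beta'\in[\beta-\eps,\beta)$. So $w$ is an element of $\cJ_{\beta',\beta}$ up to $O(e^{\beta't})$. Repeat this as long as that element is zero.

In (b), put $y(t)=\int_\Sigma w\phi_1$. The Harnack inequality for oblique problems and Schauder estimates give $|w|_t\le C\min w(t,\cdot)$. Hence $w$ is comparable to $y$, $|y'|\le Cy$, and
\[
y''+dy'+(d-1-\lambda_1)y=o(1)\,y .
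\]
The characteristic roots on the left are $\mu_1^-$ and $\mu_1$, so (b) follows from Gronwall's inequality.
\end{proof}

We fix from now on a number $\beta_1\in(\mu_1,\mu_2)$, and $\kappa>0$ so small that $[-\kappa,\kappa]$ contains no exponent other than $0$. Note that $\beta_1<\mu_2\le-1$. If $U$ is strictly stable, $\beta_0=-d/2$ is also a weight.

\section{Solutions close to the cone}\label{s:near}

\subsection{Known facts}

\begin{definition}[{\cite[Definition 3.1]{ERZ}}]\label{d:sol}
A \emph{solution} in an open set $D$ is a continuous nonnegative $u\in H^1_{\rm loc}(D)$ such that $\{u>0\}$ has locally finite perimeter and $\Delta u=\mathcal H^{d-1}|_{\partial^*\{u>0\}}$. We also require constants $c_1,c_2>0$ such that the mean of $u$ over $\partial B_r(x)$ lies in $[c_1r,c_2r]$ whenever $x\in\partial\{u>0\}$ and $B_r(x)\subset D$. A solution is \emph{classical} if its free boundary is a $C^2$ hypersurface, with the zero set on one side, and $u\in C^1(\overline{\{u>0\}}\cap D)$.
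\end{definition}

We use the following results.
\begin{enumerate}[label=(F\arabic*)]
\item A solution that is close enough to $U$ in $L^2$ on an annulus is classical on a smaller annulus. There it is as close to $U$ in $C^k$, up to the free boundary, as we wish \cite[Lemma 3.5]{ERZ}.
\item The Weiss energy $W(u,r)=J(u_r;B_1)-\int_{\partial B_1}u_r^2$ is nondecreasing, and constant only if $u$ is homogeneous. Entire solutions are Lipschitz. Their blow-downs, and their blow-ups at free boundary points, are nonzero, one-homogeneous, and harmonic where positive \cite{AC,W}, \cite[Section 3]{ERZ}.
\item Let $u$ be a solution and $u'$ a classical solution in a connected open set, both with connected positivity set. If they are ordered and agree at a point of $\overline{\{u>0\}}\cap\overline{\{u'>0\}}$, then $u=u'$ \cite[Lemma 3.3]{ERZ}.
\item Minimizers are solutions with dimensional constants $c_1,c_2$. Local minimality passes to locally uniform limits. A local minimizer cannot be touched from above by a smooth strict supersolution, or from below by a smooth strict subsolution. Its free boundary is smooth near any point with a flat blow-up \cite{AC,V}. Minimizing cones in dimension at most three are flat \cite{CJK}.
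\end{enumerate}
If an entire solution is an end, its positivity set is connected. Indeed, this set is connected near infinity by (F1), and has no bounded component by the maximum principle.

\begin{lemma}\label{l:vertex}
Let $u\in\cS(U)$ and $0\in\partial\{u>0\}$. If some blow-up $V$ of $u$ at $0$ satisfies $V\ge U$ or $V\le U$, then $u=U$.
\end{lemma}

\begin{proof}
If $V\le U$, then $V|_\Sigma\in H^1_0(\Sigma)$ has Rayleigh quotient $d-1$, which is the first Dirichlet eigenvalue of $\Sigma$. So $V$ is a positive multiple of $U$. In both cases $\{V>0\}\supset\Omega$, and by lower semicontinuity
\[
W(u,0^+)\ge W(V,1)=|\{V>0\}\cap B_1|\ge|\Omega\cap B_1|=W(u,\infty).
\]
Thus $u$ is homogeneous, and equals $U$.
\end{proof}

\subsection{Graph coordinates}
Let $f=U|_{\overline\Sigma}$. Choose a smooth $c:\overline\Sigma\to[0,1]$ that is $0$ near $\partial\Sigma$ and $1$ near the critical points of $f$. Put $X=-(1-c)\nabla f/|\nabla f|^2$ and
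\[
\Phi(\theta,s)=\Big(\frac{\theta+sX(\theta)}{|\theta+sX(\theta)|},\ f(\theta)+s\,c(\theta)\Big).
\]
Since $c-X\cdot\nabla f=1$, the curves $s\mapsto\Phi(\theta,s)$ are transversal to the graph of $f$. For $\theta\in\partial\Sigma$ they stay at height zero. So for small $|s|$, $\Phi$ parametrizes a neighborhood of this graph in $\Sph\times[0,\infty)$.

We say that $u$ has \emph{coordinate} $v(t,\theta)$ if, for each $t$, the graph of $u_{e^t}|_{\Sph}$ over the closure of its positivity set is $\{\Phi(\theta,v(t,\theta)):\theta\in\overline\Sigma\}$. Every $v$ with small Lipschitz norm is the coordinate of a Lipschitz function. By (F1), solutions close to $U$ have coordinates that are small in $C^{2,\alpha}$. Transversality gives two properties on each sphere: $u\le u'$ if and only if $v\le v'$, and $\sup|u-u'|$ is comparable to $e^t\sup|v-v'|$. To first order, $u=U+e^tv$ and the free boundary moves outward by $e^tv$.

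In these coordinates $J=\int e^{dt}\Lambda(\theta,v,Dv)\,d\theta\,dt$, where $\Lambda$ is smooth, and analytic in $(v,Dv)$ uniformly in $\theta$. The first variation of $J$ is
\[
-2\int_{\{u>0\}}\Delta u\,\dot u-\int_{\partial\{u>0\}}(|\nabla u|^2-1)\,\dot n,
\]
where $\dot n$ is the outward velocity of the free boundary. Divide the Euler--Lagrange operator of $e^{dt}\Lambda$, and its natural boundary operator, by $-2e^{dt}$. The result is a pair of positive multiples of $\Delta u$ and $|\nabla u|^2-1$. Since $D^2U(\nu,\nu)=-H$, its linearization at $v=0$ is $\cL$. We write it as $\cL v-\cN(v)$, so that \eqref{e:B} becomes
\begin{equation}\label{e:eq}
\cL v=\cN(v).
\end{equation}
For small $v,v'$ we have $\cN(v)-\cN(v')=\cR(v-v')$, where the coefficients of $\cR$ have norm at most $C(|v|_t+|v'|_t)$.

Ends correspond to solutions of \eqref{e:eq} for large $t$ with $|v|_t\to0$, and we identify the two. Lemma \ref{l:lin} applies to the difference of two ends. In particular, $v$ has a power rate if and only if $v=O(e^{-\kappa t})$, and $v\sim v'$ if and only if $v-v'=O(e^{\beta_1t})$. If $U$ is strictly stable, $v\approx v'$ if and only if $v-v'=O(e^{\beta_0t})$, and then this bound holds with a slightly smaller exponent.

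\subsection{The truncated equation}
Let $\varrho\in C_c^\infty(-1,1)$ have integral one. Let $\chi_0$ be a Lipschitz function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For small $\delta>0$ put
\[
\tN(v)(t,\cdot)=\int\varrho(t-s)\,\chi_0(|v|_s/\delta)\,\cN(v)(t,\cdot)\,ds .
\]
This is defined for every locally $C^{2,\alpha}$ function $v$, and commutes with translations in $t$. It equals $\cN(v)$ at time $t$ if $|v|_s\le\delta$ for $|s-t|\le1$. For each $s$, the integrand is a radial truncation of a quadratically small map on a Banach space. Hence
\begin{equation}\label{e:lip}
|\tN(v)-\tN(v')|_t\le C\delta\sup_{|s-t|\le2}|v-v'|_s\qquad\text{for all }v,v'.
\end{equation}
A \emph{truncated solution} is a solution of $\cL v=\tN(v)$ on the full cylinder.

\begin{lemma}\label{l:contr}
Fix finitely many weights, and let $\delta$ be small. The following hold for these weights, with $C$ independent of $\delta$.
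\begin{enumerate}[label=(\alph*)]
\item If $\cL\hat v-\tN(\hat v)=F_0+F$ with $F\in Y_\beta$, there is a unique $v\in\hat v+X_\beta$ with $\cL v-\tN(v)=F_0$. It satisfies $\|v-\hat v\|_{X_\beta}\le C\|F\|_{Y_\beta}$.
\item If $\bar v$ is a truncated solution and $\xi\in\cJ_{\beta,\beta'}$, there is a unique truncated solution $v\in\bar v+X_{\beta,\beta'}$ with $P(v-\bar v)=\xi$. It satisfies $\|v-\bar v-\xi\|_{X_{\beta,\beta'}}\le C\delta|\xi|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Invert $\cL$ on $Y_\beta$, or use \eqref{e:iso}. By \eqref{e:lip}, the equation for $v-\hat v$, or for $v-\bar v$, is then a fixed point problem for a contraction with constant $C\delta$.
\end{proof}

Let $v$ be an end, and $\chi(t)$ a cutoff equal to $1$ near $+\infty$ and supported where $v$ is defined. Then $\chi v$ is a truncated solution up to a compactly supported error. For $\beta\in\{\beta_0,\beta_1,-\kappa\}$, part (a) gives a truncated solution in $\chi v+X_\beta$, which we call the \emph{$\beta$-completion} of $v$. Conversely, a truncated solution with $|v|_t\to0$ as $t\to\infty$ is an end.

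\subsection{The reduced energy}\label{ss:red}
For $v$ independent of $t$, let $p$ be the corresponding function on $\Sph$ and put
\[
\mathcal F(v)=\int_{\{p>0\}}\big(|\nabla p|^2-(d-1)p^2+1\big).
\]
This is $d$ times the Weiss energy, and its gradient is $-2(\cL v-\cN(v))$. Let $\Pi$ be the $L^2(\Sigma)$ projection onto $K$. By the analytic implicit function theorem, for each small $\xi\in K$ there is a unique small $\Upsilon(\xi)\in C^{2,\alpha}(\overline\Sigma)$ with $\Pi\Upsilon(\xi)=\xi$ and $\cL\Upsilon-\cN(\Upsilon)\in K\times\{0\}$. The reduced energy is the analytic function
\[
\cG(\xi)=\mathcal F(\Upsilon(\xi))-\mathcal F(0).
\]
Differentiating $\cG$ gives
\begin{equation}\label{e:LS}
\cL\Upsilon(\xi)-\cN(\Upsilon(\xi))=\big(-\tfrac12\nabla\cG(\xi),0\big).
\end{equation}
If $K$ is generated by rotations, the rotations of $U$ fill the image of $\Upsilon$ near $0$, so $\cG\equiv0$.

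Apply Lemma \ref{l:contr}(b) with $\bar v=0$, the weights $\pm\kappa$, and $Pv=\Pi v(0,\cdot)$. We obtain a truncated solution $v_\xi\in X_{-\kappa,\kappa}$ for each $\xi\in K$, with Lipschitz dependence on $\xi$. By uniqueness, $v_\xi(\cdot+t)=v_{\xi(t)}$, where $\xi(t)=\Pi v_\xi(t,\cdot)$. So $\xi(t)$ is an orbit of the Lipschitz vector field $Z(\xi)=\Pi\,\partial_tv_\xi(0,\cdot)$.

\begin{lemma}\label{l:flow}
There are $\rho,\vartheta>0$ such that, along any orbit that stays in $\{|\xi|\le\rho\}$ for $a\le t\le b$,
\begin{gather}
|\xi'|\le C|\nabla\cG(\xi)|,\qquad \tfrac{d}{dt}\cG(\xi)\ge c|\nabla\cG(\xi)|^2\ge c|\cG(\xi)|^{2-2\vartheta},\label{e:grad}\\
|\xi(b)-\xi(a)|\le C|\cG(\xi(a))|^\vartheta+C|\cG(\xi(b))|^\vartheta .\label{e:length}
\end{gather}
\end{lemma}

\begin{proof}
Choose $\rho$ so small that $\tN(\Upsilon(\xi))=\cN(\Upsilon(\xi))$ for $|\xi|\le\rho$, and so that the \L ojasiewicz inequality $|\cG|^{1-\vartheta}\le|\nabla\cG|$ holds there. Let $w=v_\xi-\Upsilon(\xi)$ and $w_0=\frac{t}{2d}\nabla\cG(\xi)$. By \eqref{e:LS},
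\[
\cL(w-w_0)=\tN(v_\xi)-\tN(\Upsilon(\xi)),\qquad P(w-w_0)=0 .
\]
So $\|w-w_0\|\le C\delta\|w\|$ in $X_{-\kappa,\kappa}$, and therefore $|Z-\frac1{2d}\nabla\cG|\le C\delta|\nabla\cG|$. This gives \eqref{e:grad}. It also gives $\frac{d}{dt}(\operatorname{sgn}(\cG)|\cG|^\vartheta)\ge c|\xi'|$ where $\cG\ne0$. Since $\cG$ is strictly increasing along nonconstant orbits, \eqref{e:length} follows.
\end{proof}

\section{Entire solutions with prescribed ends: Proof of Theorem \ref{t:ends}}\label{s:ends}

We first show that a smooth minimizer can be deformed without obstruction.

\begin{proposition}\label{p:deform}
Let $u_0$ be a classical minimizer that is an end.
\begin{enumerate}[label=(\alph*)]
\item There is a $C^1$ curve $\tau\mapsto u^{(\tau)}$ of classical entire solutions equivalent to $u_0$, with $u^{(0)}=u_0$, whose velocity at $\tau=0$ is a positive Jacobi field. The free boundary of $u^{(\tau)}$ is displaced by $O(|\tau|(1+|x|))$.
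\item If $u_0\sim U$, then every end is equivalent to a classical entire solution.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $D=\{u_0>0\}$, and let $v_0$ be the coordinate of $u_0$ near infinity. Extend $\partial_s\Phi$ one-homogeneously. Then continue it over the compact part of the graph of $u_0$ as a smooth vector field that is transversal to the graph and tangent to $\R^d\times\{0\}$. Its flow represents functions near $u_0$ by functions $w$ on $\overline D$, with $w=v-v_0$ near infinity. Let $\mathbf X$ and $\mathbf Y$ be the H\"older spaces on $\overline D$ that agree with $X_{\beta_1}$ and $Y_{\beta_1}$ near infinity. Since $\beta_1<0$, the equation is given by a $C^1$ map from a neighborhood of $0\in\mathbf X$ to $\mathbf Y$. Up to positive factors, its derivative $\cL_0$ at $0$ is the Jacobi operator $(\Delta,\partial_\nu+H)$ of $u_0$, and it tends to $\cL$ at infinity.

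Because $u_0$ is stable, it has a positive Jacobi field $\zeta$. This is obtained as in \cite{FS}: solve the Jacobi equation in $D\cap B_R$ with value $1$ on $\partial B_R$, normalize, and use the Harnack inequality as $R\to\infty$. By Lemma \ref{l:lin}(b), $\zeta\in\mathbf X$ and $\zeta\ge c_\eps e^{(\mu_1^--\eps)t}$.

As $\beta_1$ is a weight, $\cL_0:\mathbf X\to\mathbf Y$ is Fredholm, and Green's formula identifies its cokernel with the Jacobi fields $\eta=O(e^{(-d-\beta_1)t})$ \cite{MP,NP}. Since $-d-\beta_1<\mu_1^-$, the quotient $\eta/\zeta$ tends to $0$ at infinity. It solves an oblique problem without zero order terms, so it vanishes by the maximum principle and the Hopf lemma. Hence $\cL_0$ is onto, and the implicit function theorem gives (a).

For (b), let $v$ be an end. Fix a cutoff $\chi(t)$, equal to $1$ near $+\infty$ and supported where $v_0$ is defined, and put $w_T=\chi\,v(\cdot+T)$. Then $\sup_t|w_T|_t\to0$ as $T\to\infty$. Where $\chi=1$, the error of $w_T$ in the equation is
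\[
\cN(v_0)+\cN(w_T)-\cN(v_0+w_T)=O(|v_0|_t|w_T|_t).
\]
Since $v_0=O(e^{\beta_1t})$, the whole error tends to $0$ in $\mathbf Y$. The linearization at $w_T+w$ is uniformly close to $\cL_0$ when $T$ is large and $\|w\|_{\mathbf X}$ is small. A contraction argument with a right inverse of $\cL_0$ therefore gives an exact solution $w_T+w$ with $w\in\mathbf X$. Its end is $v(\cdot+T)+O(e^{\beta_1t})$. Dilating by $e^T$ gives an entire solution equivalent to $v$.

The functions constructed are uniformly smooth at scale $1+|x|$ and asymptotic to $U$, so they satisfy Definition \ref{d:sol}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ends}]
\step{1} We prove (a).

Let $m(t)=\|u_{e^t}-U\|_{L^\infty(B_4)}$, and suppose that $m(t)\not\to0$. For small $\sigma>0$ there are $a_j<b_j$ with $a_j\to\infty$, $m(a_j)\to0$, $m\le\sigma$ on $[a_j,b_j]$, and $m(b_j)=\sigma$. By (F1), $u$ has a small coordinate $v$ on these intervals. Blow-downs are homogeneous, so along a subsequence $v(\cdot+a_j)\to0$ and $v(\cdot+b_j)\to v_\eta$ in $C^{2,\alpha}_{\rm loc}$. Here $v_\eta=\Upsilon(\eta)$ is a nonzero solution independent of $t$. Thus $\eta\ne0$ and $\nabla\cG(\eta)=0$, which implies $\cG(\eta)=0$.

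Using cutoffs, let $\hat v$ equal $0$ for $t\le a_j-1$, $v$ on $[a_j,b_j]$, and $v_\eta$ for $t\ge b_j+1$. It is a truncated solution up to errors of size $o(1)$ supported near $a_j$ and $b_j$. Remove these errors one after the other by Lemma \ref{l:contr}(a), with the translated weights $e^{-\kappa(t-a_j)}$ and $e^{\kappa(t-b_j)}$. We get a truncated solution in $X_{-\kappa,\kappa}$ that is within $o(1)$ of $v$ on $[a_j,b_j]$. If $\sigma$ is small, its orbit stays in $\{|\xi|\le\rho\}$ on this interval, with $\xi(a_j)\to0$ and $\xi(b_j)\to\eta$. Now \eqref{e:length} gives $\eta=0$, a contradiction.

\step{2} All ends have a power rate if and only if $\cG$ has a local minimum at $0$.

The $(-\kappa)$-completion of an end $v$ is some $v_\xi$ with $\xi(t)\to0$. If $\cG$ has a local minimum at $0$, then $\cG(\xi(t))$ is eventually nonnegative and increases to $0$. By \eqref{e:grad}, $\xi(t)$ is eventually constant. So $\xi=0$ and $v=O(e^{-\kappa t})$.

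Otherwise there are $\xi_j\to0$ with $\cG(\xi_j)<0$. By \eqref{e:grad}, the backward orbit of $\xi_j$ first reaches $\{|\xi|=\rho\}$ at a point $\eta_j$ after a finite time $T_j$. We have $T_j\to\infty$ because $Z(0)=0$. Let $\eta$ be a limit point of the $\eta_j$. Its forward orbit $\eta(t)$ stays in $\{|\xi|\le\rho\}$ and satisfies $\cG\le0$. Passing to the limit in \eqref{e:length} on $[t,T_j]$ gives $|\eta(t)|\le C|\cG(\eta(t))|^\vartheta$. By \eqref{e:grad}, the right side tends to $0$. So $v_\eta$ is an end. If it had a power rate it would lie in $X_{-\kappa}$, and would vanish by the uniqueness in Lemma \ref{l:contr}(a). But $|\eta|=\rho$.

\step{3} We describe the ends with a power rate.

The space $\cJ_{\beta_1,-\kappa}$ is spanned by $e^{\mu_jt}\phi_j$, $2\le j\le N$. By Lemma \ref{l:contr}(b), it parametrizes the truncated solutions in $X_{\beta_1,-\kappa}$, and these are ends with a power rate. The $\beta_1$-completion of any end with a power rate is one of them. Two of them that are equivalent differ by an element of $X_{\beta_1}$, so they coincide. This gives the parametrization by $\R^{N-1}$.

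Next let $e^{\mu t}\phi$ be a Jacobi field with $\mu_1<\mu<0$. After a cutoff, it solves the truncated equation up to $O(e^{2\mu t})$. Lemma \ref{l:contr}(a), with a weight $\beta\in(2\mu,\mu)$ and a corresponding $\delta$, gives an end
\begin{equation}\label{e:lead}
v=e^{\mu t}\phi+O(e^{\beta t}).
\end{equation}
Since $\beta_1<\mu_2\le\mu$, every equivalent end has the same leading term.

\step{4} Conclusion.

The leaves are ends, and they are equivalent to $U$ by Lemma \ref{l:lin}(b). So Proposition \ref{p:deform}(b) applies with $u_0=U^1$. With Step 3 this proves (b), and with Steps 1 and 2 it proves the equivalence in (c). By Lemma \ref{l:lin}(c), an end with a power rate is $O(e^{\mu_Nt})$. By \eqref{e:lead} with $\phi=\phi_N$, this is optimal.
\end{proof}

\section{Characterization of the rigid cones: Proof of Theorem \ref{t:rigid}}\label{s:rigid}

\begin{proposition}\label{p:slide}
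If $u\in\cS(U)$ and $u\sim U$, then $u$ is a leaf.
\end{proposition}

\begin{proof}
Both $u$ and the leaves have a power rate. Apply Lemma \ref{l:lin}(c) to the difference of the coordinates of $u$ and $U^s$. Either its leading term has exponent $\mu_1$ or $\mu_1^-$, and then it has a strict sign for large $t$, or it is $O(e^{\beta t})$ for some $\beta<\mu_1^-$. In the second case it is negligible compared with the difference of any two distinct leaves, by Lemma \ref{l:lin}(b). Hence there is $s^*\in[-\infty,\infty]$ such that, outside a ball depending on $s$, we have $U^s\le u$ if $s<s^*$ and $U^s\ge u$ if $s>s^*$.

Fix $s<s^*$, and take $R$ with $U^s\le u$ outside $B_R$. For very negative $\sigma$, the leaf $U^\sigma$ vanishes on $B_R$, so $U^\sigma\le u$ everywhere. Let $\sigma\le s$ be maximal with this property. If $\sigma<s$, then by continuity and non-degeneracy $U^\sigma$ touches $u$ at a point of $\overline{\{U^\sigma>0\}}\cap\overline B_R$. This forces $u=U^\sigma$: use (F3) if $\sigma\ne0$, (F3) in $\R^d\setminus\{0\}$ if $\sigma=0$ and the point is not the origin, and Lemma \ref{l:vertex} otherwise. So either $u$ is a leaf, or $U^s\le u$ for all $s<s^*$.

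Sliding from above in the same way, either $u$ is a leaf, or $u\le U^s$ for all $s>s^*$. If both families of inequalities hold, then $s^*$ is finite and $u=U^{s^*}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rigid}]
Clearly (i) implies (ii). Note that the coordinate of $U(\cdot+z)$ is $e^{-t}z\cdot\nabla U+O(e^{-2t})$.

Assume (iii), and let $u\in\cS(U)$. By Theorem \ref{t:ends}, $u$ is an end with a power rate. Since $N=d+1$, the only exponent in $(\mu_1,0)$ is $\mu_2=-1$, and its eigenfunctions are the $z\cdot\nabla U$. By Lemma \ref{l:lin}(c), the coordinate of $u$ is $e^{-t}z\cdot\nabla U+O(e^{\beta t})$ for some $z\in\R^d$ and $\beta<-1$. So $u(\cdot-z)\sim U$, and Proposition \ref{p:slide} gives (i).

Assume (ii). A translate of a leaf is equivalent to some $U(\cdot+z)$, so it has a power rate. The proof of Theorem \ref{t:ends}(c) produces a classical solution with no power rate unless $\cG$ has a local minimum at $0$. If $N>d+1$, there is an eigenfunction $\phi$, with eigenvalue in $(\lambda_1,d-1)$, that is not of the form $z\cdot\nabla U$. Theorem \ref{t:ends}(b) gives a classical solution with the corresponding leading term, and it is not equivalent to any $U(\cdot+z)$. So (iii) holds.
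\end{proof}

\section{Classification of minimizers: Proof of Theorem \ref{t:min}}\label{s:min}

In this section $U$ is strictly stable.

\begin{lemma}\label{l:line}
The strong equivalence classes of ends equivalent to a given end $E$ can be labelled by $s\in\R$ so that, outside a ball, an end with a larger label lies above one with a smaller label.
\end{lemma}

\begin{proof}
Let $\bar v$ be the $\beta_0$-completion of $E$. The space $\cJ_{\beta_0,\beta_1}$ is spanned by $e^{\mu_1t}\phi_1$, and we take $Pw=(\int_\Sigma w(0,\cdot)\phi_1)e^{\mu_1t}\phi_1$. Lemma \ref{l:contr}(b) gives truncated solutions $v^s\in\bar v+X_{\beta_0,\beta_1}$ with $P(v^s-\bar v)=se^{\mu_1t}\phi_1$. They are ends equivalent to $E$. The $\beta_0$-completion of any end equivalent to $E$ is one of them.

Let $s>s'$, $w=v^s-v^{s'}$ and $a(T)=\int_\Sigma w(T,\cdot)\phi_1$. Applying Lemma \ref{l:contr}(b) to the translates by $T$, we get $a(T)\ne0$ and
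\[
w(\cdot+T)=a(T)\big(e^{\mu_1t}\phi_1+O(\delta)\big)\quad\text{in }X_{\beta_0,\beta_1}.
\]
Since $a(0)>0$, it follows that $w>0$ and $a(T+1)\ge(e^{\mu_1}-C\delta)a(T)$. So $w\ge ce^{\beta t}$ for $t\ge0$, with $\beta>\beta_0$. This dominates the difference between strongly equivalent ends.
\end{proof}

\begin{lemma}\label{l:order}
Let $u_1,u_2\in\cS(U)$ be minimizers.
\begin{enumerate}[label=(\alph*)]
\item If $u$ minimizes $J$ in a ball $B$ and $u\le u_1$ on $\partial B$, then $u\le u_1$ in $B$; likewise with $\ge$. Moreover, $\{u_2>u_1\}$ has no bounded component.
\item Suppose $u_1\approx u_2$. For large $T$ there are compactly supported perturbations $\tilde u_i$ of $u_i$, with $\tilde u_1=\max\{u_1,u_2\}$ and $\tilde u_2=\min\{u_1,u_2\}$ in $B_{e^T}$, such that $J(\tilde u_i)-J(u_i)\to0$ as $T\to\infty$. Moreover, $u_1\le u_2$ or $u_2\le u_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
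Two minimizers $u\le u'$ in $\cS(U)$ that agree at a point of $\{u>0\}$ coincide. This follows from the strong maximum principle and the connectedness of both positivity sets. We also use the identity $J(\max\{u,u'\})+J(\min\{u,u'\})=J(u)+J(u')$.

Let $u$ minimize $J$ in $B$ with the boundary values of $u_1$, and extend it by $u_1$. Then $u$ and $\max\{u,u_1\}$ are minimizers in $\cS(U)$ that equal $u_1$ outside $B$. By the first observation, $u=u_1$. The comparison in (a) follows from this uniqueness and the identity. Exchanging $u_1$ and $u_2$ on a bounded component of $\{u_2>u_1\}$ preserves the sum of the energies. So it would produce a second minimizer with the boundary values of $u_1$, and no such component exists.

For (b), let $w=v_2-v_1$ be the difference of the coordinates. Let $\chi(t)$ be a cutoff equal to $1$ for $t\le T$ and to $0$ for $t\ge T+1$. Outside $B_{e^T}$, define $\tilde u_1$ and $\tilde u_2$ by the coordinates $v_1+\chi w_+$ and $v_2-\chi w_+$. The sum of the energies changes only on $[T,T+1]$, where the first order terms in $\chi w_+$ cancel up to $O(|w|_T^2)$. Hence
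\[
[J(\tilde u_1)-J(u_1)]+[J(\tilde u_2)-J(u_2)]=O(e^{dT}|w|_T^2).
\]
The right side tends to $0$, because $w=O(e^{\beta t})$ with $\beta<-d/2$. Both brackets are nonnegative, so both tend to $0$. It follows that $\max\{u_1,u_2\}$ is a minimizer, since any improvement of it in a fixed ball would also improve $\tilde u_1$. If $u_1>u_2$ somewhere, the first observation gives $\max\{u_1,u_2\}=u_1$.
\end{proof}

\begin{proposition}\label{p:exist}
If $U$ is strictly minimizing, every end $E$ is strongly equivalent to a minimizer.
\end{proposition}

\begin{proof}
\step{1} Barriers.

Let $\phi>0$ be the first eigenfunction on $\Sigma$ with $H$ replaced by a slightly larger function, normalized by $\max\phi=1$. By strict stability, both components of $\cL(e^{-dt/2}\phi)$ are at most $-ce^{-dt/2}$. Let $v$ be the coordinate of $E$. Fix a small $\eps>0$, and $t_0$ with $|v|_t\le\eps$ for $t\ge t_0$. By \eqref{e:eq}, the coordinate $v+\sigma e^{-dt/2}\phi$ defines a strict supersolution, and $v-\sigma e^{-dt/2}\phi$ a strict subsolution, wherever $t\ge t_0$ and $0<\sigma e^{-dt/2}\le2\eps$.

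Let $u^T$ minimize $J$ in $B_{e^T}$ with the boundary values of $E$. It is continuous up to the boundary. Call it \emph{trapped at time $t$} if, on $\partial B_{e^t}$, it lies between the functions with coordinates $v\pm\eps\phi$. Let $a=a(T)\ge t_0$ be the least number such that $u^T$ is trapped on $[a,T]$.

For any $s>0$ and large $T$, the boundary data lie between the leaves $U^{\pm se^T}$. By Lemma \ref{l:order}(a), so does $u^T$. As $s$ is arbitrary, $T-a\to\infty$.

\step{2} On $[a,T]$, $u^T$ lies between the functions with coordinates $v\pm\eps e^{-d(t-a)/2}\phi$.

Let $b_\sigma$ have coordinate $v+\min\{\sigma e^{-d(t-a)/2},2\eps\}\phi$. Let $\sigma\ge\eps$ be minimal such that $u^T\le b_\sigma$ for $a\le t\le T$. If $\sigma>\eps$, the two functions touch at a point $x_0$ in the closure of $\{u^T>0\}\cap\{a<t<T\}$. Since $u^T$ is trapped, $\sigma e^{-d(t-a)/2}\le\eps$ at $x_0$. So $t>a$ there, and $b_\sigma$ is a strict supersolution near $x_0$. By (F4), $x_0\in\partial B_{e^T}$.

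On this sphere $u^T=E<b_\sigma$ on $\overline{\{E>0\}}$. So $E$ vanishes near $x_0$, and $x_0\in\partial\{b_\sigma>0\}$. Near $x_0$, the extension of $u^T$ by zero is subharmonic and vanishes outside $B_{e^T}\cap\{b_\sigma>0\}$. These two smooth domains meet transversally, so $u^T=o(|x-x_0|)$. This contradicts the non-degeneracy estimate of \cite{AC}, which remains valid at $x_0$ because its proof uses only competitors lying below $u^T$. Hence $\sigma=\eps$.

The lower bound is proved in the same way. Here no contact can occur on $\partial B_{e^T}$, since $E$ is strictly above the lower barrier on the support of the latter.

\step{3} The numbers $a(T)$ are bounded.

Suppose $a\to\infty$ along a sequence. The rescalings $(u^T)_{e^a}$ are subharmonic and trapped, so they subconverge to a minimizer $u_\infty$. By Step 2, it lies between the functions with coordinates $\pm\eps e^{-dt/2}\phi$ for $t\ge0$. So $u_\infty\approx U$. By Proposition \ref{p:slide} it is a leaf, and by strict minimality it is $U$. Then (F1) shows that $u^T$ is trapped also at times slightly less than $a$, a contradiction.

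Thus $u^T$ subconverges as $T\to\infty$, and by Step 2 the limit is a minimizer strongly equivalent to $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:min}]
The labels are given by Lemma \ref{l:line}, and each is attained by Proposition \ref{p:exist}. Members of $\cM(E)$ with different labels are ordered like their labels, by Lemma \ref{l:order}(a). Members with the same label are ordered by Lemma \ref{l:order}(b). If a label is attained by two different members, choose $x\in\mathbb Q^d$ and a rational number strictly between their values at $x$. By the ordering, different labels give different pairs. So there are at most countably many such labels.

Suppose the supremum of $\cM(E)$ is finite at some point. By (F4) it is a minimizer $u^*$. Its blow-downs are homogeneous minimizers lying above $U$, so they equal $U$ by the one-sided uniqueness of \cite{DSJS}. Thus $u^*$ is an end lying above a member of $\cM(E)$, and $u^*\sim E$ by Lemma \ref{l:lin}(b). Then $\cM(E)$ has a largest element, which is impossible since all labels are attained. The same argument shows that the infimum is $0$.
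\end{proof}

\begin{remark}\label{r:sharp}
Suppose $U$ is strictly stable and, say, $U^1\approx U$. By scaling, all the upper leaves have the label of $U$. By Proposition \ref{p:slide}, the larger labels are then not attained by any entire solution.
\end{remark}

\section{A gap in the lamination: Proof of Theorem \ref{t:gap}}\label{s:gap}

Write points of $\R^d$ as $(x,y)\in\R^2\times\R^{d-2}$, with $|x|=r\sin\theta$ and $|y|=r\cos\theta$. In this section $\theta\in[0,\pi/2]$ is a scalar, \emph{invariant} means $O(2)\times O(d-2)$-invariant, and $c,C$ do not depend on $d$. Put $\omega=\sin\theta\cos^{d-3}\theta$ and $h=\omega'/\omega$. Call $\theta_1\in(0,\pi/2)$ \emph{admissible} if the solution of
\begin{equation}\label{e:ode}
f''+hf'+(d-1)f=0,\qquad f(\theta_1)=0,\quad f'(\theta_1)=1
\end{equation}
has a next zero $\theta_2<\pi/2$, and $f'(\theta_2)=-1$. We prove in the Appendix that for large $d$ there is a least admissible $\theta_1$, and that for this choice
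\begin{equation}\label{e:bounds}
\begin{gathered}
\theta_1,\ \theta_2,\ \theta_2-\theta_1\in[c/\sqrt d,\,C/\sqrt d],\\
f\ge c\operatorname{dist}(\cdot,\{\theta_1,\theta_2\})\ \text{ and }\ |f''|\le C\sqrt d\quad\text{on }[\theta_1,\theta_2].
\end{gathered}
\end{equation}
Extend $f$ by zero outside $[\theta_1,\theta_2]$ and let $U=rf(\theta)$. This is a classical solution away from the origin.

\begin{lemma}\label{l:band}
For large $d$, the cone $U$ is minimizing, strictly stable and strictly minimizing.
\end{lemma}

\begin{proof}
The first eigenfunction is invariant. In the variable $\sqrt d\,\theta$, the bounds \eqref{e:bounds} show that its Rayleigh quotient is at least $-Cd$. So $\lambda_1>-(d-2)^2/4$ for large $d$. It now suffices to prove that
\begin{equation}\label{e:strict}
J(u)-J(U)\ge\int\frac{(u-U)^2}{r^2}
\end{equation}
whenever $u\ge0$ and $u-U\in H^1$ has compact support. Indeed, \eqref{e:strict} gives minimality, and by Lemma \ref{l:order}(b) it excludes $U^s\approx U$ for $s\ne0$.

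Write $u-U=r\eta$. Since $\Delta U=\mathcal H^{d-1}|_{\partial\Omega}$,
\[
J(u)-J(U)=\int\big(|\nabla(u-U)|^2+\mathbf 1_{\{u>0\}}-\mathbf 1_\Omega\big)-2\int_{\partial\Omega}u .
\]
Hardy's inequality gives $\int|\partial_r(u-U)|^2\ge(M^2+1)\int\eta^2$, with $M=d/4$. So it is enough to show that the following quantities are nonnegative on almost every meridian $\theta\in[0,\pi/2]$:
\begin{align*}
I_+&=\int\big((\eta_+')^2+M^2\eta_+^2+\mathbf 1_{\{f=0,\,\eta_+>0\}}\big)\omega\,d\theta-2\sum_{i=1}^2\omega(\theta_i)\eta_+(\theta_i),\\
I_-&=\int_{\theta_1}^{\theta_2}\big((\eta_-')^2+M^2\eta_-^2-\mathbf 1_{\{\eta_-=f\}}\big)\omega\,d\theta .
\end{align*}
We treat each endpoint $\theta_i$ separately. Let $s$ be the signed distance from it, positive into the band, and normalize $\omega=1$ at $s=0$. By \eqref{e:bounds}, there is $k\le C\sqrt d$ such that $e^{-k|s|}\le\omega\le e^{k|s|}$ for $|s|\le c/\sqrt d$, and $f\ge s-ks^2$ for $0\le s\le c/\sqrt d$. Note that $k/M\to0$.

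For $I_+$, let $a=\eta_+(0)$. The interval $[0,1/M]$ contributes at least $cMa^2$, which suffices if $cMa\ge2$. Otherwise $a\le C/M$, and we also use $[-2a,0]$. Either $\eta_+>0$ on this whole interval, or $\int|\eta_+'|\ge a$ over it. In both cases it contributes at least $2ae^{-2ka}\ge2a-4ka^2$. Since $cM\ge4k$, we get $I_+\ge0$.

For $I_-$, the term $\frac12M^2\eta_-^2$ dominates the indicator wherever $f\ge2/M$. By \eqref{e:bounds}, the other points of $\{\eta_-=f\}$ lie within $C/M$ of an endpoint. Let $b\le C/M$ be the largest value of $s$ among them near the given endpoint. Since $\eta_-(0)=0$ and $\eta_-(b)=f(b)$,
\[
\int_0^b\big((\eta_-')^2-1\big)\omega\ge e^{-kb}\frac{f(b)^2}{b}-be^{kb}\ge-5kb^2,
\qquad
\int_b^{b+1/M}\big((\eta_-')^2+\tfrac12M^2\eta_-^2\big)\omega\ge cMb^2 .
\]
So $I_-\ge0$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gap}]
\step{1} Choice of the end.

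We have $H=h(\theta_1)$ at $\theta_1$ and $H=-h(\theta_2)$ at $\theta_2$. By \eqref{e:ode}, the function $g=f'$ satisfies the Robin condition, changes sign once, and solves $g''+hg'+(d-1)g=-h'g$, where $h'<0$. So the form $\int_\Sigma(|\nabla\phi|^2-(d-1)\phi^2)-\int_{\partial\Sigma}H\phi^2$ is negative definite on the span of $g_+$ and $g_-$. Hence the second invariant eigenvalue is less than $d-1$. By Sturm--Liouville theory, its eigenfunction $\psi(\theta)$ has exactly one zero, which is simple and interior. We choose $\psi(\theta_1)>0>\psi(\theta_2)$.

Let $E$ be the end \eqref{e:lead} with leading term $e^{\mu t}\psi$. We use an invariant chart $\Phi$, so $E$ is invariant by the uniqueness in Lemma \ref{l:contr}(a). Each $u\in\cM(E)$ is invariant too. Indeed, it is ordered with respect to its images under the group, and they have the same integral over each ball $B_R$. Let $A=\{x=0\}\cup\{y=0\}$.

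\step{2} If $u\in\cM(E)$ vanishes on $A$, then $u=0$ on $\{\theta\ge\theta_2\}$.

Consider $D_+=\{u>U\}$ and $D_-=\{u<U\}$ as subsets of the quadrant of the $(|x|,|y|)$-plane. The coordinate of $u$ is $e^{\mu t}(\psi+o(1))$ in $C^2$. So each of $D_\pm$ meets every large circle in a single arc, and the arc of $D_+$ lies at smaller angles than that of $D_-$. By Lemma \ref{l:order}(a), neither set has a bounded component. Also $0\in\overline{D_-}$, since otherwise Lemma \ref{l:vertex} would give $u=U$.

Suppose a point $z\in D_+$ has $\theta\ge\theta_2$; note that $z\neq0$. Join $z$ to a large circle by a path in $D_+$, and prolong this path from $z$ along a circular arc to the axis $\theta=\pi/2$. The resulting path avoids a small disc around $0$. Join a point of $D_-$ in that disc to the same large circle by a path in $D_-$, and prolong it radially to $0$. Since $D_-\subset\{\theta_1<\theta<\theta_2\}$, the two paths are disjoint. But their endpoints alternate along the boundary of the quarter disc, which is impossible.

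\step{3} If $u\in\cM(E)$ vanishes on $A$, then $\overline{\{u>0\}}\cap A=\emptyset$ and $u$ is classical.

Step 2 excludes the points $(x,0)$ with $x\ne0$. Suppose that $(0,y)\in\partial\{u>0\}$ with $y\ne0$. A blow-up there is invariant under $d-3$ translations, so it is flat by (F4). By the $O(2)$ symmetry its normal is parallel to $(0,y)$. It is therefore positive somewhere on $\{x=0\}$, a contradiction.

Suppose that $0\in\partial\{u>0\}$. A blow-up there is a minimizer $V=rg(\theta)$, with $g(0)=0$ and $g=0$ on $[\theta_2,\pi/2]$. Let $(\theta_1',\theta_2')$ be a component of $\{g>0\}$. A solution of the equation in \eqref{e:ode} that tends to $0$ as $\theta\to0$ is trivial, so $\theta_1'>0$. By the free boundary condition, $\theta_1'$ is admissible. Since $\theta_2'\le\theta_2$, Sturm's separation theorem gives $\theta_1'\le\theta_1$, and hence $\theta_1'=\theta_1$. Thus $V\ge U$, and Lemma \ref{l:vertex} gives $u=U$, which is false.

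At a free boundary point outside $A$, blow-ups are invariant under $d-2$ translations and so are flat. Thus $u$ is classical.

\step{4} Conclusion.

Each member of $\cM(E)$ vanishes near $A$ outside some ball. Since $\inf\cM(E)=0$, non-degeneracy shows that all sufficiently low members vanish on $A$. Since $\sup\cM(E)=\infty$, some members do not. Let $u^-$ be the supremum of the former and $u^+$ the infimum of the latter. Both are minimizers lying between members of $\cM(E)$, so they belong to $\cM(E)$. Also $u^-\le u^+$, and no member lies strictly between them.

By Step 3, $u^-$ vanishes in a neighborhood of $A$. If $u^+=u^-$, there would be members decreasing to $u^-$ that do not vanish on $A$. They all vanish on $A\setminus B_R$ for a fixed $R$, by monotonicity. By non-degeneracy they eventually vanish on $A\cap\overline B_R$ as well, a contradiction. So $u^+\ne u^-$. Since every label is attained, $u^+$ and $u^-$ have the same label. This proves (a).

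Finally, apply Proposition \ref{p:deform}(a) to the classical minimizer $u^-$, whose positivity set is at distance at least $c_d(1+r)$ from $A$, for some $c_d>0$. For small $\tau>0$, the solution $u^{(\tau)}$ is equivalent to $E$, vanishes on $A$, and exceeds $u^-$ at some point. By the definition of $u^-$, it is not a minimizer. This proves (b).
\end{proof}

\section{Appendix}

We prove that for large $d$ there is a least admissible $\theta_1$, and that it satisfies \eqref{e:bounds}. Put $\xi=\sqrt d\,\theta$ and $F=\sqrt d\,f$. As $d\to\infty$, \eqref{e:ode} converges locally smoothly on $(0,\infty)$ to
\[
(mF')'+mF=0,\qquad m=\xi e^{-\xi^2/2},\qquad F(\xi_1)=0,\quad F'(\xi_1)=1 .
\]
For this limit equation, let $I$ be the set of $\xi_1$ for which $F$ has a next zero $\xi_2$. It is open, and by Sturm's theorem it is an initial interval. It is nonempty, because the first Dirichlet eigenvalue of $(\eps,1/\eps)$ with weight $m$ tends to $0$ as $\eps\to0$. It does not contain $1$, because $\xi-1$ is a positive strict supersolution on $(1,\infty)$. So $I=(0,\xi_*)$ with $\xi_*\le1$.

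For $\xi_1=\xi_*$, the solution is positive on $(\xi_*,\infty)$. Then $mF'$ is decreasing, and it is nonnegative because $1/m$ is not integrable at infinity. Hence $mF'(\xi)\ge\int_\xi^\infty mF\ge F(\xi)e^{-\xi^2/2}$. Thus $F'\ge F/\xi$, and $F$ is unbounded. For every solution, $F^2+(F')^2$ is nondecreasing on $[1,\infty)$. It follows that $|F'(\xi_2)|>1$ when $\xi_1=\bar\xi$, for some $\bar\xi<\xi_*$ close to $\xi_*$.

The same inequality holds at $\xi_1=\bar\xi$ for all large $d$. By Sturm's theorem, the next zero then exists and satisfies $\xi_2\le C$ for all $\xi_1\le\bar\xi$. On $(0,C)$, the rescaled weight $m_d=\sqrt d\,\omega(\xi/\sqrt d)$ is comparable to $\xi$, uniformly in $d$. Since $m_dF'$ decreases on $(\xi_1,\xi_2)$, we have $F\le C\xi_1\log(C/\xi_1)$ there. Moreover $m_d(\xi_2)|F'(\xi_2)|\le\int_{\xi_1}^{\xi_2}m_dF$. So $|F'(\xi_2)|<1$ whenever $\xi_1\le c$.

By continuity, a least admissible value exists, and it lies in $[c,\bar\xi]$. The corresponding profiles $F$ form a precompact family in $C^2$ with simple zeros, which gives \eqref{e:bounds}.

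\end{document}
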